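\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\def\ot{\otimes}
\def\M{{\bf M}}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\RHom{{\rm RHom}}
\def\Ext{{\rm Ext}}
\def\Fitt{{\rm Fitt}}
\def\ch{{\rm ch}}
\def\chg{{\rm chg}}

\begin{document}

\title[Complete intersections as quantum homogeneous spaces]{Complete intersections as quantum homogeneous spaces with strong connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
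Every affine hypersurface over an algebraically closed field, and in particular every plane curve, is shown to be a quantum homogeneous space of a finitely generated pointed Hopf algebra. More generally, quantum homogeneous structures are constructed on all complete intersections whose leading forms are a regular sequence, and on complete intersection covers of affine homogeneous spaces. The Hopf algebras are residually finite dimensional and their representations come from Ulrich modules. The resulting entwined extensions have strong connections, and their Chern-Galois characters contain the pull-backs of the Chern characters of classical homogeneous bundles. In the opposite direction, a finitely generated commutative quantum homogeneous space of a residually finite dimensional Hopf algebra is proven to be Gorenstein.
\end{abstract}
\maketitle

\section{Introduction}

The Chern-Galois character turns a strong connection into explicit cyclic cycles representing the Chern characters of associated modules. It was introduced for coalgebra-Galois extensions in \cite{BrzHaj}, and developed for entwined extensions over non-commutative rings by B\"ohm and Brzezi\'nski \cite{BohBrz}. The reach of this theory depends on the supply of extensions with a strong connection. A principal source of these are {\em quantum homogeneous spaces}, that is, coideal subalgebras $B$ of a Hopf algebra $H$ over which $H$ is faithfully flat. One would therefore like to know which spaces arise in this way.

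A classical homogeneous variety is smooth. If $H$ is not commutative, then $B$ can be the coordinate ring of a singular variety. The cusp occurs inside a Hopf algebra constructed by Goodearl and Zhang \cite{GooZha}. Kr\"ahmer and Tabiri \cite{KraTab} realised the nodal cubic, and raised the question which affine varieties are quantum homogeneous spaces. Brown and Tabiri \cite{BroTab} attached a Hopf algebra to each plane curve of the form $g(x)=f(y)$ and conjectured that it contains the curve as a quantum homogeneous space. They proved this when each of $f$, $g$ has degree at most five or is a power of the variable. These results rest on normal forms for explicitly presented algebras. To our knowledge the question has remained open even for plane curves.

We prove that {\em every affine hypersurface is a quantum homogeneous space}, with no restriction on its dimension, degree or singularities, or on the characteristic. The same holds for complete intersections whose leading forms are a regular sequence. No normal forms are needed. Instead we construct enough finite dimensional representations of the Hopf algebra, using the Ulrich modules of Backelin, Herzog and Ulrich \cite{BacHer}, \cite{HerUlrBac}. Our Hopf algebras are defined by these representations, and we make no claim about the particular presentations in \cite{BroTab}.

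Section~\ref{sec.prelim} collects preliminaries. In Section~\ref{sec.simple} we consider a finitely generated commutative algebra that is simple as a comodule algebra of a residually finite dimensional Hopf algebra. Theorem~\ref{thm.principal} shows that it is a quantum homogeneous space with a strong connection, and Theorem~\ref{thm.gor} shows that it is Gorenstein. In Section~\ref{sec.ulrich} we construct commuting matrices which transform one system of polynomial equations into another.

Section~\ref{sec.main} contains the main result, Theorem~\ref{thm.main}: a quantum homogeneous structure lifts to every complete intersection cover. Hypersurfaces and complete intersections are treated in Corollary~\ref{cor.ci}. By Corollary~\ref{cor.local} every local complete intersection singularity occurs on a quantum homogeneous space. For residually finite dimensional Hopf algebras this settles the local form of the question of \cite{KraTab} in embedding codimension at most two, where the condition is exactly the Gorenstein property. We do not decide which other Gorenstein schemes occur. Finally, Corollary~\ref{cor.chern} shows that over covers of classical homogeneous spaces the Chern-Galois character contains the classical characteristic classes.

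\section{Homogeneous spaces and entwined extensions}\label{sec.prelim}

The ground field $k$ is algebraically closed, of any characteristic. {\em All Hopf algebras are assumed to have a bijective antipode}, denoted by $S$. An algebra is {\em affine} if it is finitely generated, and {\em residually finite dimensional} if its finite dimensional modules have zero common annihilator. Sweedler's notation is used with the summation understood. Standard facts on Cohen-Macaulay modules and Fitting ideals can be found in \cite[Chapters 18--21]{Eis}.

\subsection{Quantum homogeneous spaces}\label{ss.qhs}
Let $B$ be a left $H$-comodule algebra with coaction $\delta(b)=b_{(-1)}\ot b_{(0)}$. An ideal $I$ is {\em costable} if $\delta(I)\subseteq H\ot I$. The algebra $B\neq 0$ is {\em $H$-simple} if $0$ and $B$ are its only costable ideals. A {\em Hopf module} is a left $B$-module and left $H$-comodule $E$ such that $\delta(be)=\delta(b)\delta(e)$.

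A {\em quantum homogeneous space} of $H$ is a subalgebra $B\subseteq H$ such that $\Delta(B)\subseteq H\ot B$ and $H$ is faithfully flat as a left and as a right $B$-module. The right-handed convention is obtained by reversing the coproduct. Put $B^+=B\cap\ker\eps$. Then $C=H/B^+H$ is a right $H$-module coalgebra, and it coacts on $H$ by $h\mapsto h_{(1)}\ot\overline{h_{(2)}}$. By \cite[Theorem~1]{Tak}, $B=H^{coC}$ and the functor
\begin{equation}\label{eq.tak}
W\mapsto H\Box_C W
\end{equation}
is an equivalence from left $C$-comodules to Hopf modules, with inverse $E\mapsto E/B^+E$.

\subsection{Strong connections}\label{ss.strong}
For a quantum homogeneous space $B\subseteq H$, the map $\psi(c\ot h)=h_{(1)}\ot ch_{(2)}$ is an entwining with inverse $h\ot c\mapsto cS^{-1}(h_{(2)})\ot h_{(1)}$. Thus $B\subseteq H$ is an entwined extension in the sense of \cite[Definition~2.2]{BohBrz}. It is Galois, since the canonical map $H\ot_BH\to H\ot C$ has the inverse $h\ot\overline{h'}\mapsto hS(h'_{(1)})\ot h'_{(2)}$. A {\em strong connection} is a $C$-bicolinear map $C\to H\ot H$ whose composite with the canonical map is $c\mapsto 1\ot c$.

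We use two results of \cite{BohBrz}, with the base ring and the relative subalgebra both equal to $k$. By \cite[Theorem~3.7(1)]{BohBrz}, a strong connection exists if the product $B\ot H\to H$ has a left $B$-linear right $C$-colinear section. Suppose in addition that $B$ is a direct summand of $H$ as a left $B$-module, and let $W$ be a finite dimensional left $C$-comodule. Then, by \cite[Theorems 5.10 and 5.14]{BohBrz}, the module $H\Box_CW$ is finitely generated and projective, and the Chern-Galois character is given by
\begin{equation}\label{eq.chg}
\chg_{2n}[W]=\ch_{2n}[H\Box_CW]\in HC_{2n}(B).
\end{equation}

\subsection{Totally invertible matrices}\label{ss.total}
For a square matrix $v$ over an algebra, put $(v^t)_{ij}=v_{ji}$. We call $v$ {\em totally invertible} if it is the term $v^{(0)}$ of a sequence $(v^{(r)})_{r\in\mathbb Z}$ of invertible matrices such that $v^{(r+1)}=((v^{(r)})^{-1})^t$. A block triangular matrix with totally invertible diagonal blocks is totally invertible. So is the coefficient matrix $u$ of a finite dimensional comodule of a Hopf algebra, defined by $\delta(w_i)=\sum_ju_{ij}\ot w_j$. Indeed, applying the antipode entrywise,
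\begin{equation}\label{eq.antipode}
S(u)=u^{-1},\qquad S^{-1}(u)^t=(u^t)^{-1},
\end{equation}
and one iterates these identities.

Let $\cF_n$ be the universal algebra with a totally invertible $n\times n$ matrix $u=u^{(0)}$. It is a Hopf algebra with
$$
\Delta(u^{(r)}_{ij})=\sum_lu^{(r)}_{il}\ot u^{(r)}_{lj},\qquad S(u^{(r)}_{ij})=u^{(r+1)}_{ji},
$$
namely the free Hopf algebra with bijective antipode on a matrix coalgebra \cite{Sch}. The next lemma combines the ideas of a universal coacting Hopf algebra \cite{Man} and of a Hopf image \cite{BanBic}.

\begin{lemma}\label{lem.stab}
Let $\cF$ be a Hopf algebra, $W_\alpha$ a family of finite dimensional left $\cF$-comodules, and $W'_\alpha\subseteq W_\alpha$ subspaces. Call a finite dimensional representation $\pi:\cF\to\End(V)$ {\em admissible} if
$$
(\pi\ot\id)\delta(W'_\alpha)\subseteq\End(V)\ot W'_\alpha\qquad\text{for all }\alpha .
$$
Let $J$ be the intersection of the kernels of all admissible representations. Then $H=\cF/J$ is a residually finite dimensional Hopf algebra, and each $W'_\alpha$ is an $H$-subcomodule of $W_\alpha$.
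\end{lemma}
\begin{proof}
Extend a basis of $W'_\alpha$ to one of $W_\alpha$, and let $u$ be the coefficient matrix. Admissibility means that $\pi$ kills the entries $u_{ij}$ with $w_i\in W'_\alpha$ and $w_j\notin W'_\alpha$. These entries span a coideal. Hence the counit is admissible, and so are tensor products of admissible representations.

The inverse of an invertible block triangular matrix over $\End(V)$ is block triangular of the same shape. By \eqref{eq.antipode}, $\pi\circ S$ and $\pi\circ S^{-1}$ kill the same entries, so both duals of $\pi$ are admissible. It follows that $J$ is a coideal with $S(J)=J$. The remaining assertions hold by the definition of $J$.
\end{proof}

\section{Simple comodule algebras and strong connections}\label{sec.simple}

In this section $H$ is a residually finite dimensional Hopf algebra and $B$ is a commutative affine left $H$-comodule algebra. Since $B$ is commutative, it is also a comodule algebra of $H^{op}$, with the same costable ideals.

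For a finite dimensional $H$-module $V$ and a $B$-module $E$, let $V\triangleright E$ denote $V\ot E$ with the action
$$
b(v\ot e)=b_{(-1)}v\ot b_{(0)}e .
$$
Then $M_V=V\triangleright B$ is a $B$-bimodule, and $V\triangleright E=M_V\ot_BE$. A basis of $V$ is a basis of $M_V$ as a right module. It is also a basis as a left module, the change of sides being given by
\begin{equation}\label{eq.sides}
v\ot b=b_{(0)}\big(S^{-1}(b_{(-1)})v\ot1\big).
\end{equation}
The proof of the following lemma adapts an argument of Skryabin \cite{Skr}.

\begin{lemma}\label{lem.proj}
Suppose that $B$ is $H$-simple. Let $E$ be a finitely generated $B$-module such that $V\triangleright E\simeq E^{\dim V}$ for every finite dimensional $H$-module $V$. Then $E$ is projective of constant rank.
\end{lemma}
\begin{proof}
We may assume that $E\ne0$. Let $r\geq1$ be the largest dimension of a fibre of $E$, and put $I=\Fitt_{r-1}(E)$. Then $I\neq B$, and $E/IE$ is a projective $B/I$-module of constant rank $r$. It suffices to show that $I$ is costable.

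Fix $V$ of dimension $N$ and a maximal ideal $\mathfrak m\supseteq I$. Put $O=(B/I)_{\mathfrak m}$ and $X=O\ot_BM_V$. Then $X$ is a free $O$-module of rank $N$ with a right $B$-action. By hypothesis $X\ot_BE$ is a free $O$-module of rank $rN$.

Let $Z$ be the image of $O\ot B$ in $\End_O(X)$. It is a commutative ring finite over $O$, hence semilocal. View it as a $B$-algebra through the right action. The fibres of $Z\ot_BE$ have dimension at most $r$, so there is a presentation
$$
Z^s\longrightarrow Z^r\longrightarrow Z\ot_BE\longrightarrow0 .
$$
The entries of the first map generate $\Fitt_{r-1}(Z\ot_BE)$, which is the ideal generated by the image of $I$. Tensoring with $X$ over $Z$ gives a surjection $X^r\to X\ot_BE$ between free $O$-modules of the same finite rank. It is therefore injective. Thus the entries of the first map annihilate $X$, that is, $XI=0$.

Since $\mathfrak m$ is arbitrary, $M_VI\subseteq IM_V$. Let $\pi$ be the representation on $V$. By \eqref{eq.sides}, the last inclusion says that $(\pi S^{-1}\ot\id)\delta(I)\subseteq\End(V)\ot I$. The maps $\pi S^{-1}$ have zero common kernel, so $I$ is costable.
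\end{proof}

\begin{theorem}\label{thm.principal}
Suppose that $B$ is $H$-simple, and let $\chi:B\to k$ be an algebra map.
\begin{enumerate}
\item Every non-zero Hopf module is a projective generator as a $B$-module.
\item The map $j=(\id\ot\chi)\circ\delta$ identifies $B$ with a quantum homogeneous space of $H$.
\item The entwined extension $B\subseteq H$ has a strong connection, and \eqref{eq.chg} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For a Hopf module $E$, the map $v\ot e\mapsto e_{(-1)}v\ot e_{(0)}$ is a $B$-linear isomorphism $E^{\dim V}\to V\triangleright E$, with inverse $v\ot e\mapsto S^{-1}(e_{(-1)})v\ot e_{(0)}$. By Lemma~\ref{lem.proj}, a non-zero finitely generated Hopf module is projective of constant positive rank, hence a generator.

Every element of a Hopf module lies in a finite dimensional subcomodule. Therefore an arbitrary Hopf module is the union of a continuous well-ordered chain of Hopf submodules, starting at $0$, with finitely generated successive quotients. As a $B$-module it is the direct sum of these quotients.

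(2) The map $j$ is an algebra map and $\Delta\circ j=(\id\ot j)\circ\delta$. Its kernel is a proper costable ideal, hence zero, and its image is a left coideal subalgebra. Now $H$ is a Hopf module, so it is a projective generator as a left $B$-module by (1). The same argument for $H^{op}$ deals with the right module structure.

(3) General results of this kind are due to Schauenburg and Schneider \cite{SchSch}; here is a direct argument. The functor \eqref{eq.tak} is exact, so $H$ is a coflat, and hence injective, right $C$-comodule \cite[A.2.1]{Tak2}. Let $\Omega$ be the kernel of the product $B\ot H\to H$. As a $C$-comodule, $\Omega$ is a direct summand of $B\ot H$, so it is injective. We show that $\Ext^1(H,\Omega)=0$ in the category ${}_B\M^C$ of left $B$-modules with a $B$-linear right $C$-coaction.

Write $C$ as the union of a continuous well-ordered chain of sub-bicomodules $C_\alpha$, starting at $0$, with simple successive quotients. Since $k$ is algebraically closed, $C_{\alpha+1}/C_\alpha\simeq W_\alpha\ot W'_\alpha$ for a left comodule $W_\alpha$ and a right comodule $W'_\alpha$. The objects $H\Box_CC_\alpha$ form a continuous chain in ${}_B\M^C$ with union $H$ and successive quotients $(H\Box_CW_\alpha)\ot W'_\alpha$. By (1), such a quotient is a direct summand of a direct sum of copies of $B\ot W'_\alpha$. Furthermore,
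$$
\Ext^1_{{}_B\M^C}(B\ot W'_\alpha,\Omega)\simeq\Ext^1_{\M^C}(W'_\alpha,\Omega)=0 .
$$
A section of the product can thus be extended step by step along the chain. Finally, $H/B$ is a Hopf module, hence projective, so $B$ is a direct summand of $H$. The results quoted in Section~\ref{ss.strong} now apply.
\end{proof}

Lemma~\ref{lem.proj} does not require a coaction on $E$. It can therefore be applied to the cohomology of the dualising complex, and this gives an obstruction.

\begin{theorem}\label{thm.gor}
A commutative affine quantum homogeneous space $B$ of a residually finite dimensional Hopf algebra $H$ is $H$-simple and Gorenstein.
\end{theorem}
\begin{proof}
Let $I\neq0$ be a costable ideal. Then $IH$ is a non-zero left coideal, so it contains an element $h$ with $\eps(h)=1$. It is a right ideal, so it contains $h_{(2)}S^{-1}(h_{(1)})=1$. Faithful flatness gives $I=B$. Thus $B$ is $H$-simple.

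For a commutative affine algebra $Z$, let $\omega_Z^\bullet$ be its dualising complex relative to $k$. For a finite homomorphism $B\to Z$ and a finitely generated $Z$-module $M$, Grothendieck duality \cite{Har} gives
$$
\RHom_Z(M,\omega_Z^\bullet)\simeq\RHom_B(M,\omega_B^\bullet)
$$
in the derived category of $Z$-modules. Apply this to $M=M_V$ and to the image $Z$ of $B\ot B$ in $\End_k(M_V)$, which is finite over both copies of $B$. Let $\omega$ be a cohomology module of $\omega_B^\bullet$. Since $M_V$ is free on both sides, we obtain an isomorphism of $B\ot B$-modules
$$
\Hom_{B-}(M_V,\omega)\simeq\Hom_{-B}(M_V,\omega).
$$
Restrict to the copy of $B$ which acts on $M_V$ from the left. The first module becomes $\omega^{\dim V}$. The second becomes $V^*\ot\omega$ with the action
$$
b(\xi\ot w)=\xi(b_{(-1)}\,\cdot\,)\ot b_{(0)}w .
$$
This is $V^*\triangleright\omega$ for the $H^{op}$-module $V^*$, and every finite dimensional $H^{op}$-module is of this form.

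By Lemma~\ref{lem.proj} for $H^{op}$, all cohomology modules of $\omega_B^\bullet$ are projective of constant rank. Hence $\omega_B^\bullet$ is the direct sum of their shifts. Since $\RHom_B(\omega_B^\bullet,\omega_B^\bullet)\simeq B$, exactly one of them is non-zero, and it has rank one. This means that $B$ is Gorenstein.
\end{proof}

\section{Ulrich modules and matrix substitutions}\label{sec.ulrich}

Fix forms $\varphi_1,\dots,\varphi_c\in k[t]=k[t_1,\dots,t_c]$ of positive degrees $d_1,\dots,d_c$, whose only common zero is the origin. Introduce an indeterminate $a_{i\mu}$ for each $i$ and each monomial $t^\mu$ of degree $|\mu|<d_i$, and put
$$
F_i(t;a)=\varphi_i(t)+\sum_{|\mu|<d_i}a_{i\mu}t^\mu .
$$
Let $y$ and $b$ be second copies of the variables $t$ and $a$. The aim of this section is to solve the equations $F_i(y;b)=F_i(t;a)$ for $y$, in commuting matrices that depend linearly on $t$. The first lemma is the linearisation of forms used in \cite{BacHer}.

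\begin{lemma}\label{lem.root}
For any form $g$ of degree $d\geq1$ there is a square matrix $L$ of linear forms such that $L^d=g\cdot1$.
\end{lemma}
\begin{proof}
Write $g=\sum_{j=1}^m\ell_{j1}\cdots\ell_{jd}$ with linear forms $\ell_{ji}$. Let $L_j$ be the $d\times d$ matrix with the entry $\ell_{ji}$ in position $(i+1,i)$, the indices being taken modulo $d$, and with zeros elsewhere. Then $L_j^d=\ell_{j1}\cdots\ell_{jd}\cdot1$.

Let $\xi\in k$ be a root of the $d$-th cyclotomic polynomial, and put $\Xi={\rm diag}(1,\xi,\dots,\xi^{d-1})$. Then $\Xi L_j=\xi L_j\Xi$ and $\Xi^d=1$. The matrices
$$
\tilde L_j=\Xi^{\ot(j-1)}\ot L_j\ot1^{\ot(m-j)}
$$
satisfy $\tilde L_l\tilde L_j=\xi\tilde L_j\tilde L_l$ for $j<l$. The Gaussian binomial coefficients $\binom di_\xi$ vanish for $0<i<d$, so $L=\sum_j\tilde L_j$ satisfies $L^d=\sum_j\tilde L_j^d=g\cdot1$.
\end{proof}

The second lemma is responsible for the existence of an antipode.

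\begin{lemma}\label{lem.total}
Let $u=(U_{ij})$ be a $c\times c$ matrix over $M_N(k)$. Suppose that the matrices $\sum_jU_{ij}t_j$ commute, and that $k[t]^N$ is a finitely generated $k[y]$-module when $y_i$ acts by $\sum_jU_{ij}t_j$. Then $u$ is totally invertible.
\end{lemma}
\begin{proof}
Let $\cU$ be the set of matrices that satisfy the hypotheses, and take $u\in\cU$. The graded $k[t,y]$-module $k[t]^N$ has depth $c$ and is finite over $k[y]$, so it is free over $k[y]$. Its Hilbert series shows that $k^N$ is a space of free generators. Hence $t_j$ acts by a matrix $\sum_iU'_{ji}y_i$, and $u'=(U'_{ji})$ belongs to $\cU$. Comparing the two actions in degree one gives $\sum_iU_{il}U'_{ji}=\delta_{lj}$. Thus $u^t$ is invertible and
\begin{equation}\label{eq.swap}
u'=((u^t)^{-1})^t\in\cU .
\end{equation}

Let $u^\tau$ be obtained from $u$ by transposing each entry $U_{ij}$. The transposes of the matrices $\sum_jU_{ij}t_j$ commute and satisfy the same polynomial relations over $k[t]$. The corresponding $k[t,y]$-module has the same annihilator as before, so it is again finite over $k[y]$. Therefore $u^\tau\in\cU$.

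Now $(u^\tau)^t$ is the ordinary transpose of $u$ as a $cN\times cN$ matrix over $k$, and ordinary transposition commutes with inversion. Applying \eqref{eq.swap} to $u^\tau$, we find that $u$ is invertible and $(u^{-1})^\tau\in\cU$. So $\cU$ is closed under inversion. The set $\cU^t$ consists of the ordinary transposes of elements of $\cU$, so it is closed under inversion too. Thus $\cU\cup\cU^t$ is a set of invertible matrices that is closed under inversion and under $v\mapsto v^t$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop.matrices}
Put $Q=k[t,a,b]$ and $R=Q[y]/(F_i(y;b)-F_i(t;a))_{i=1,\dots,c}$. There exist $N\geq1$ and commuting matrices $Y_1,\dots,Y_c\in M_N(Q)$ with the following properties.
\begin{enumerate}
\item $F_i(Y;b)=F_i(t;a)\cdot1$ for all $i$.
\item $Y_i=\sum_jU_{ij}t_j+Y_i^0$, where $U_{ij}\in M_N(k)$ and the entries of $Y_i^0$ are polynomials of degree at most one in $a$ and $b$. The matrices $\sum_jU_{ij}t_j$ commute, and $(U_{ij})$ is totally invertible.
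\item With $y_i$ acting by $Y_i$, the $R$-module $Q^N$ is faithfully flat.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma=k[t,y,z,a,b]$ and $\Sigma'=k[t,z,a,b]$, with all variables of degree one, and let $n$ be the number of variables of $\Sigma$. Consider the forms
$$
g_i=\varphi_i(y)-\varphi_i(t)+\sum_{|\mu|<d_i}(b_{i\mu}y^\mu-a_{i\mu}t^\mu)z^{d_i-|\mu|-1}.
$$
Modulo $t,z,a,b$ they reduce to the $\varphi_i(y)$. Hence they are a regular sequence, and $\Sigma/(g_1,\dots,g_c)$ is finite over $\Sigma'$.

Following \cite{HerUlrBac}, we construct graded maximal Cohen-Macaulay modules $M_i$ over $\Sigma/(g_1,\dots,g_i)$ with Hilbert series $N_i(1-s)^{i-n}$, where $N_i\geq1$. Start with $M_0=\Sigma$. Choose an $m\times m$ matrix $L$ of linear forms with $L^{d_i}=g_i\cdot1$ by Lemma~\ref{lem.root}, and let $M_i$ be the cokernel of
$$
L:M_{i-1}(-1)^m\longrightarrow M_{i-1}^m .
$$
This map is injective, because $g_i$ is not a zero divisor on the maximal Cohen-Macaulay module $M_{i-1}$. Thus $M_i$ has the required Hilbert series, with $N_i=mN_{i-1}$, and it has depth at least $n-i$. It is annihilated by $g_1,\dots,g_i$. This completes the inductive step.

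The module $M_c$ is finite and maximal Cohen-Macaulay over $\Sigma'$, hence free. By its Hilbert series it has a basis of $N=N_c$ elements of degree zero. The $y_i$ therefore act by commuting matrices of linear forms in $t,z,a,b$, and the $g_i$ act by zero. Setting $z=1$ gives matrices $Y_i$ which satisfy (1) and have the shape stated in (2).

Setting instead $z=a=b=0$, we see that the matrices $\sum_jU_{ij}t_j$ commute and that on $k[t]^N$ the element $\varphi_i(y)$ acts as $\varphi_i(t)$. Since $k[t]$ is finite over $k[\varphi_1,\dots,\varphi_c]$, Lemma~\ref{lem.total} applies. This proves (2).

For (3), note that the defining equations of $R$ merely eliminate the constant coefficients $b_{i0}$. So $R$ is a polynomial ring. It is finite over $Q$ and has the same dimension. The module $Q^N$ is free over $Q$, so it is maximal Cohen-Macaulay over $R$, and it is projective by the Auslander-Buchsbaum formula. A non-zero finitely generated projective module over a domain is faithfully flat.
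\end{proof}

\section{Complete intersections. The Chern-Galois character}\label{sec.main}

\begin{definition}\label{def.cover}
A {\em complete intersection cover} of a commutative algebra $P$ is an algebra
$$
B=P[t_1,\dots,t_c]/(f_1,\dots,f_c),\qquad f_i=F_i(t;\alpha),
$$
where the $F_i$ are as in Section~\ref{sec.ulrich} and the coefficients $\alpha_{i\mu}\in P$ are arbitrary.
\end{definition}

For $c=1$ this includes $P[t]/(f)$ for every monic $f$ of positive degree. A complete intersection cover is a free $P$-module of rank $d_1\cdots d_c$, with a basis containing $1$. To see this, give $a_{i\mu}$ the degree $d_i-|\mu|$. Then $k[t,a]/(F_1,\dots,F_c)$ is a graded complete intersection in which the $a_{i\mu}$ are a system of parameters. It is therefore free over $k[a]$, on a homogeneous lift of a basis of $k[t]/(\varphi_1,\dots,\varphi_c)$, and $B$ is obtained from it by base change.

\begin{theorem}\label{thm.main}
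Let $K$ be an affine residually finite dimensional Hopf algebra, let $P$ be a commutative affine $K$-simple comodule algebra, and let $B$ be a complete intersection cover of $P$. Then there exist an affine residually finite dimensional Hopf algebra $H$, containing $K$ as a Hopf subalgebra, and a coaction of $H$ on $B$ extending that of $K$ on $P$, such that $B$ is an $H$-simple comodule algebra. If $K$ is pointed and $c=1$, then $H$ is pointed.

Consequently, any point of ${\rm Spec}\,B$ identifies $B$ with a quantum homogeneous space of $H$, and the extension $B\subseteq H$ has a strong connection.
\end{theorem}
\begin{proof}
{\em The Hopf algebra.} Choose a finite dimensional $K$-subcomodule $W_0\subseteq P$ which generates $P$ and contains $1$ and all the $\alpha_{i\mu}$. Put
$$
W=W_0\oplus ke_1\oplus\dots\oplus ke_c,\qquad n=\dim W .
$$
The inclusion of $W_0$ and the assignment $e_i\mapsto t_i$ define a surjection from the tensor algebra $T(W)$ onto $B$. Let $\mathfrak a$ be its kernel. Let $\Lambda^2$ be the span of the tensors $e_i\ot e_j-e_j\ot e_i$.

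Let $\cF=K*\cF_n$ be the free product of Hopf algebras. Make $W_0$ an $\cF$-comodule through $K$. Make $W$ an $\cF$-comodule through the universal matrix of $\cF_n$, using a basis of $W_0$ followed by the $e_i$. Apply Lemma~\ref{lem.stab} to the following subspaces:
\begin{enumerate}
\item[(a)] the graph of the inclusion $W_0\to W$, in $W_0\oplus W$;
\item[(b)] $\mathfrak a\cap\big(\bigoplus_{l\leq m}W^{\ot l}\big)$, in $\bigoplus_{l\leq m}W^{\ot l}$, for all $m$;
\item[(c)] $W_0\ot W+W\ot W_0+\Lambda^2$, in $W\ot W$.
\end{enumerate}
We obtain a residually finite dimensional Hopf algebra $H$ with a Hopf algebra map $K\to H$. By (b), $B$ is an $H$-comodule algebra. By (a), the coaction on $P$ is induced by that of $K$.

{\em Representations.} Let $\pi_0:K\to\End(V_0)$ be a finite dimensional representation, and put
$$
\rho_0=(\pi_0\ot\id)\delta:P\to\End(V_0)\ot P .
$$
The elements $1\ot t_j$, $1\ot\alpha_{i\mu}$ and $\rho_0(\alpha_{i\mu})$ of $\End(V_0)\ot B$ commute with each other and with $\rho_0(P)$. Substitute them for $t_j$, $a_{i\mu}$ and $b_{i\mu}$, respectively, in the matrices $Y_i$ of Proposition~\ref{prop.matrices}. With $V=k^N\ot V_0$, this gives elements $Y'_i\in\End(V)\ot B$ which commute with each other and with $\rho_0(P)$, and which satisfy
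$$
F_i(Y';\rho_0(\alpha))=f_i(t)\cdot1=0 .
$$
Hence $\rho_0$ extends to an algebra map
$$
\rho:B\to\End(V)\ot B,\qquad\rho(t_i)=Y'_i .
$$

By Proposition~\ref{prop.matrices}(2), $\rho$ lifts to a map $W\to\End(V)\ot W$ which agrees with $\rho_0$ on $W_0$ and sends $e_i$ to $\sum_jU_{ij}\ot e_j$ plus an element of $\End(V)\ot W_0$. Its matrix is block triangular. One diagonal block is the image of the coefficient matrix of the $K$-comodule $W_0$, and the other is the image of $(U_{ij})$. Both are totally invertible, so the matrix defines a representation of $\cF_n$ on $V$. Together with $1\ot\pi_0$, it defines a representation $\pi$ of $\cF$.

This representation is admissible. It preserves (a) by construction, and (b) because $\rho$ is an algebra map. It preserves (c) because the matrices $\sum_jU_{ij}t_j$ commute. Thus $\pi$ is a representation of $H$, and $\rho=(\pi\ot\id)\delta$. As $\pi_0$ is arbitrary and $K$ is residually finite dimensional, the map $K\to H$ is injective.

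{\em Simplicity.} Take for $\pi_0$ the counit of $K$. The substitution above is then an algebra map $Q\to B$, and
$$
R\ot_QB=B[y]/(f_1(y),\dots,f_c(y))\simeq B\ot_PB .
$$
By Proposition~\ref{prop.matrices}(3), $B^N$ is a faithfully flat $B\ot_PB$-module, on which $x\ot x'$ acts as the matrix $\rho(x)x'$.

Let $I$ be a costable ideal of $B$ and let $x\in I$. The entries of $\rho(x)$ lie in $I$, so $x\ot1$ annihilates $(B/I)^N$. This is a faithful module over $B\ot_P(B/I)$, so $x\ot1=0$ in that algebra. Hence the coordinates of $x$ in a $P$-basis of $B$ lie in $I$. This shows that $I=(I\cap P)B$. On the other hand,
$$
\delta(I\cap P)\subseteq(K\ot P)\cap(H\ot I)=K\ot(I\cap P).
$$
Since $P$ is $K$-simple, $I\cap P$ is $0$ or $P$. Therefore $I$ is $0$ or $B$.

{\em Finite generation.} Let $v$ be the coefficient matrix of the $H$-comodule $W$, and let $u$ be that of $\overline W=W/W_0$. By (c), $\Lambda^2$ is a subcomodule of $\overline W\ot\overline W$. Hence so is the space
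$$
\Lambda^m=\bigcap_i\overline W^{\ot i}\ot\Lambda^2\ot\overline W^{\ot(m-2-i)}\subseteq\overline W^{\ot m}
$$
of antisymmetrised tensors, where $\Lambda^0=k$ and $\Lambda^1=\overline W$. The line $\Lambda^c$ determines a grouplike element $D\in H$. Its generator can be written as
$$
\sum_ie_i\ot\eta_i=\sum_i\eta'_i\ot e_i
$$
for two bases $(\eta_i)$ and $(\eta'_i)$ of $\Lambda^{c-1}$. Let $w$ and $w'$ be the corresponding coefficient matrices. Their entries are polynomials in those of $u$, and applying the coaction gives
$$
u^tw=D\cdot1=(w')^tu .
$$

Let $H'$ be the subalgebra generated by $K$, the entries of $v$, and $D^{-1}$. It is affine, and it contains the entries of $u^{-1}$ and $(u^t)^{-1}$. The matrix $v$ is block triangular, and its other diagonal block is a coefficient matrix over $K$. So $H'$ contains the entries of $v^{-1}$ and $(v^t)^{-1}$. By \eqref{eq.antipode}, $H'$ is stable under $S$ and $S^{-1}$. Since $H$ is generated by $K$ and the entries of the $S^r(v)$, $r\in\mathbb Z$, we conclude that $H'=H$.

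If $K$ is pointed and $c=1$, then all composition factors of $W$ are one-dimensional. Thus $H$ is generated as an algebra by pointed subcoalgebras, and so it is pointed. The last assertion follows from Theorem~\ref{thm.principal}.
\end{proof}

The conclusion of Theorem~\ref{thm.main} reproduces its hypothesis, so the construction can be applied to towers of covers. It can be started from $K=\mathcal O(G)$ and $P=\mathcal O(G/G')$, for any affine homogeneous variety $G/G'$ of a smooth affine algebraic group $G$. The group of translations already gives the result announced in the introduction.

\begin{corollary}\label{cor.ci}
Let $f_1,\dots,f_c\in k[x_1,\dots,x_n]$ be non-constant polynomials whose leading forms are a regular sequence. Then $B=k[x_1,\dots,x_n]/(f_1,\dots,f_c)$ is a quantum homogeneous space of an affine residually finite dimensional Hopf algebra $H$, and $B\subseteq H$ has a strong connection.

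In particular, for every non-constant polynomial $f$, the algebra $k[x_1,\dots,x_n]/(f)$ is a quantum homogeneous space of an affine pointed Hopf algebra.
\end{corollary}
\begin{proof}
After a linear change of coordinates, write $x=(p_1,\dots,p_{n-c},t_1,\dots,t_c)$, where the restrictions of the leading forms to the subspace $p=0$ have only the trivial common zero. Then $B$ is a complete intersection cover of $P=k[p_1,\dots,p_{n-c}]$. Apply Theorem~\ref{thm.main} to the pointed Hopf algebra $K=P$ with primitive generators $p_i$.
\end{proof}

\begin{corollary}\label{cor.local}
Let $I\subset k[x_1,\dots,x_n]$ be a proper ideal generated by a regular sequence. Then ${\rm Spec}\,k[x]/I$ is a union of connected components of a quantum homogeneous space of an affine residually finite dimensional Hopf algebra.

Consequently, a local ring of a $k$-scheme of finite type, at a closed point of embedding codimension at most two, occurs on an affine commutative quantum homogeneous space of a residually finite dimensional Hopf algebra if and only if it is Gorenstein.
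\end{corollary}
\begin{proof}
Let $I=(f_1,\dots,f_c)$, where we may assume that $c\geq1$. The ideal of leading forms of elements of $I$ has height $c$. So there are $g_1,\dots,g_c\in I$ whose leading forms are a regular sequence. For large $e\geq2$, Corollary~\ref{cor.ci} applies to
$$
I'=(f_1+g_1^e,\dots,f_c+g_c^e).
$$
Since $I=I'+I^2$, the finitely generated ideal $I/I'$ is idempotent, and hence it is generated by an idempotent element. This proves the first claim.

A Gorenstein local ring of embedding codimension at most two is a complete intersection \cite[Chapter~21]{Eis}, so the point has an affine neighbourhood of the above form. The converse is Theorem~\ref{thm.gor}.
\end{proof}

For instance, every plane curve is a quantum homogeneous space. The union of the three coordinate axes in three-space is not Gorenstein, so it is not a quantum homogeneous space of any residually finite dimensional Hopf algebra.

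We finish by computing Chern-Galois characters.

\begin{corollary}\label{cor.chern}
Let $P=\mathcal O(G/G')$ be the coordinate ring of an affine homogeneous variety, and let $\iota:P\to B$ be a complete intersection cover of rank $r$. Let $B\subseteq H$ be given by Theorem~\ref{thm.main}, and put $C=H/B^+H$. For every $G$-equivariant vector bundle on $G/G'$, with module of sections $E$, there is a finite dimensional $C$-comodule $W_E$ such that
$$
H\Box_CW_E\simeq B\ot_PE,\qquad\chg_{2n}[W_E]=\iota_*\ch_{2n}[E]\in HC_{2n}(B).
$$
If $r\neq0$ in $k$, then $\iota_*:HC_*(P)\to HC_*(B)$ is injective.
\end{corollary}
\begin{proof}
The module $E$ is a Hopf module over $P$ and $\mathcal O(G)$. The coaction of $H$ on $B$ extends that of $\mathcal O(G)\subseteq H$ on $P$. Hence the tensor product coaction makes $B\ot_PE$ a finitely generated Hopf module over $B$ and $H$. Put $W_E=(B/B^+)\ot_PE$, and use \eqref{eq.tak} and \eqref{eq.chg}.

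The regular representation $B\to M_r(P)$, followed by the trace \cite[Section~2.2]{Lod}, gives a map $HC_*(B)\to HC_*(P)$. Its composite with $\iota_*$ is multiplication by $r$.
\end{proof}

\begin{example}
Let $k=\mathbb C$ and let $P$ be the coordinate ring of $GL_{m+1}/(GL_1\times GL_m)$, the variety of idempotent matrices of rank one. This variety is homotopy equivalent to $\mathbb{CP}^m$. For an arbitrary $h\in P$, consider the double cover $B=P[t]/(t^2-h)$. It is singular above the singular points of the hypersurface $h=0$.

The substitution that underlies the construction is easy to see in this case. If $h^g$ is the translate of $h$ by $g\in GL_{m+1}$, then, over $B$,
$$
\begin{pmatrix}t&h^g-h\\1&-t\end{pmatrix}^2=h^g\cdot1 .
$$
So $g$, which need not lift to an automorphism of $B$, always lifts to an algebra map $B\to M_2(B)$.

Let $W_q$, $q\in\mathbb Z$, be the comodules that Corollary~\ref{cor.chern} attaches to the powers of the tautological line bundle. For $1\leq n\leq m$, the degree $2n$ component of the classical Chern character of the $q$-th power is $q^n$ times a fixed non-zero de Rham class. Therefore $\chg_{2n}([W_q]-[W_0])\neq0$ whenever $q\ne0$ and $1\leq n\leq m$, and $\chg_2$ distinguishes all the $W_q$. This holds for every $h$, whatever the singularities of the cover.
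\end{example}

\end{document}
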